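# Exact Casimir force and vacuum stress on the Rindler-Schwarzschild wormhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly the vacuum problem of a massless scalar field on the Rindler-Schwarzschild wormhole. We first show that the minimally coupled field is reflectionless on this spacetime and obtain its energy levels. We then compute the zeta-regularized Casimir energy of Dirichlet shells at arbitrary distance from the throat. The force points inward, opposite to the direction previously reported. For curvature coupling $\xi<1/6$, we prove that it is inward at every radius if and only if $\xi\le 1/8$. Next, we obtain the renormalized stress tensor of the minimally coupled field in closed form throughout the spacetime. At $3/2$ times the throat radius, its radial null component is positive and independent of the renormalization scheme. It follows that, without mirrors, no Hadamard state of any number of such fields can source this wormhole, even with the help of matter obeying the null energy condition.

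## I. Introduction

Traversable wormholes have been known as solutions of the Einstein equations since the work of Ellis and Bronnikov [1]. Their throats require matter that violates the null energy condition (NEC), and the Casimir effect was soon proposed as a source [2]. This raises two questions for any given wormhole: how does the vacuum push on mirrors placed around the throat, and can its stress tensor generate the geometry?

Khabibullin, Khusnutdinov and Sushkov [3] studied the first question numerically, for a flat wormhole with an infinitely short throat. They found attraction close to the throat and a coupling-dependent sign farther away. The second question has been treated with large-mass and WKB approximations [4], and for idealized throats of zero length or constant radius [5]. For a smooth flaring throat, recent work evaluates the stress tensor numerically at the throat itself [6]. We know of no closed form, valid at all radii, for a non-conformal field on such a four-dimensional wormhole.

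Wormholes with $g_{tt}\propto r^2$ were studied in Refs. [7]. Muniz et al. [8] considered the one with a constant shape function, which they named the Rindler-Schwarzschild wormhole. For Dirichlet shells at a radius $r_s$ close to the throat radius $b_0$, they reported a Casimir energy growing as $+(r_s-b_0)^{-3/2}$. They read the resulting outward force as consistent with Casimir support of the throat.

Here we remove the near-throat approximation and answer both questions exactly. The force has the opposite sign, and we find the sharp range of couplings below $1/6$ for which it is inward everywhere. We also show that the minimally coupled field cannot generate the geometry in any Hadamard state.

Several tools come from earlier work. Jaffe and Scardicchio [9] expressed the force on a plate through the diagonal Green function and applied this to Pöschl-Teller wells. The interaction of two plates in such a well is treated in Ref. [10]. Passing to the optical metric follows Page [11], and the use of null quantum inequalities for wormholes follows Fewster and Roman [12,13].

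Section II describes the geometry, and Sect. III the modes. Section IV treats the shells. The stress tensor is computed in Sect. V and applied to arbitrary states in Sect. VI. We set $\hbar=c=1$ and use the signature $(-+++)$.

## II. Metric and energy conditions

With $r=b_0\cosh^2(x/2)$, the metric is

$$
ds^2=-\alpha^2r^2dt^2+\frac{dr^2}{1-b_0/r}+r^2d\Omega^2=r^2\left(-\alpha^2dt^2+dx^2+d\Omega^2\right). \tag{1}
$$

The coordinate $x\in\mathbb R$ is $\alpha$ times the tortoise coordinate. The spacetime is conformal to $\mathbb R^{1,1}\times S^2$ and is therefore globally hyperbolic. We write $\sigma=\ln r$, $S=b_0/r$ and $\eta=\tanh(x/2)$. With primes denoting $x$ derivatives,

$$
\sigma'=\eta,\qquad \eta'=S/2,\qquad S'=-S\eta,\qquad \eta^2=1-S. \tag{2}
$$

Let $k=e_{\hat t}+e_{\hat x}$ be the radial null vector of the static orthonormal frame. Then

$$
R=\frac{3S-4}{r^2},\qquad G_{kk}=R_{kk}=\frac{2-3S}{r^2}, \tag{3}
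$$

so the NEC fails for $r<r_c\equiv 3b_0/2$.

A renormalized stress tensor is defined up to constant multiples of four tensors [14]. They are $g_{\mu\nu}$, $G_{\mu\nu}$, the Bach tensor $B_{\mu\nu}$, and the variation $H_{\mu\nu}$ of $\int\!\sqrt{-g}\,R^2$. The Bach tensor is conformally covariant, so the boost symmetry of $\mathbb R^{1,1}\times S^2$ gives $B_{kk}=0$. For the last tensor,

$$
H_{kk}=2RR_{kk}-2(r^{-2}R')'=\frac{3(3S-2)(9S-8)}{r^4}. \tag{4}
$$

All four tensors thus have vanishing $kk$ component at $r_c$, where $S=2/3$. The radial null energy on that sphere is free of renormalization ambiguities.

## III. Massless scalar field and energy levels

Consider $(\Box-\xi R)\phi=0$ with $\xi<1/6$. Setting $\phi=e^{-i\omega t}Y_{\ell m}\,\psi(x)/r$ gives

$$
-\psi''+U\psi=\left[\frac{\omega^2}{\alpha^2}-\ell(\ell+1)\right]\psi,\qquad
U=\frac{r''}{r}+\xi r^2R=1-4\xi-cS, \tag{5}
$$

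where $c=\frac12-3\xi>0$ from now on.

For $\xi=0$, the radial function $\varphi=\psi/r$ obeys

$$
r(r-b_0)\varphi_{,rr}+\left(3r-\tfrac52b_0\right)\varphi_{,r}+\left[\omega^2/\alpha^2-\ell(\ell+1)\right]\varphi=0.
$$

The Legendre functions of Ref. [8] solve instead the equation with $2r-b_0$ in the second term. That equation results if $\sqrt{-g}$ is replaced by $r^2\sin\theta$, so the modes must be recomputed.

For minimal coupling, $U=1-\frac12\,\mathrm{sech}^2(x/2)$ is a reflectionless Pöschl-Teller well. Using Eq. (2), one checks that

$$
\psi_\pm=(2\kappa\pm\eta)\,e^{\mp\kappa x},\qquad \omega^2/\alpha^2=\ell(\ell+1)+1-\kappa^2, \tag{6}
$$

solve Eq. (5). Imaginary $\kappa$ gives waves that cross the throat without reflection. The value $\kappa=1/2$ gives one bound state per spherical harmonic, with $\omega^2=\alpha^2[\ell(\ell+1)+3/4]$. The spectrum has a gap, and the ground state is Hadamard [15].

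Place a Dirichlet shell at $x=a>0$, with radius $r_s$. A bound state now requires $\psi_-(a)=0$, that is, $2\kappa=\eta(a)$. With $\nu=\ell+\frac12$, the exact levels are

$$
\omega_\ell=\alpha\sqrt{\nu^2+\beta},\qquad \beta=\frac12+\frac{b_0}{4r_s}. \tag{7}
$$

The associated revival time is $4\pi/|\partial_\ell^2\omega_\ell|=4\pi\omega_\ell^3/(\alpha^4\beta)$. Both quantities stay finite as $r_s\to b_0$.

We shall also need the Green function $\mathcal G(x,x')$ at imaginary frequency $\omega=i\alpha\lambda$. For general $\xi$, it inverts $-\partial_x^2+V$, where

$$
V=\kappa^2-cS,\qquad \kappa^2=z+\tfrac34-4\xi,\qquad z=\lambda^2+\nu^2\ge\tfrac14 .
$$

For $\xi=0$, Eq. (6) gives

$$
\mathcal G(x,x)=\frac1{2\kappa}\left(1+\frac{S}{4\kappa^2-1}\right). \tag{8}
$$

Inverting the Laplace transform yields the diagonal heat kernel of $-\partial_x^2+U$,

$$
K(u;x)=\frac{e^{-u}}{\sqrt{4\pi u}}\left[1+\frac{uS}{2}\int_0^1 e^{u(1-v^2)/4}\,dv\right]. \tag{9}
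$$

## IV. Casimir energy and force

We begin with estimates valid for every $\xi<1/6$. Let $\psi_\pm$ be the positive solutions of $\psi''=V\psi$ that decay at $\pm\infty$, and put $m_\pm=\mp\psi_\pm'/\psi_\pm$. Then

$$
\mathcal G(x,x)=\frac1{m_++m_-},\qquad y\equiv-\partial_x\ln\mathcal G(x,x)=m_+-m_- .
$$

The minimum of $V$ is $V_0=z+\frac14-\xi>\frac13$, and Sturm comparison gives

$$
\sqrt{V_0}\le m_\pm\le\kappa. \tag{10}
$$

The differences $d_\pm=m_\pm-\kappa$ obey $\mp d_\pm'+(m_\pm+\kappa)d_\pm=-cS$. Here $m_\pm+\kappa>2/\sqrt3>1$, while $|S'|\le S$. Integrating from $\pm\infty$ therefore gives $d_\pm=O(S/\kappa)$, and $d_\pm/S\to-c/(2\kappa\pm1)$ as $x\to+\infty$. Iterating the same equations gives, uniformly in $x$ and $z$,

$$
\ln[2\kappa\mathcal G(x,x)]=\frac{cS}{2z}+O(Sz^{-2}),\qquad y=\frac{cS\eta}{2z}+O(Sz^{-2}). \tag{11}
$$

Now impose Dirichlet conditions on thin shells at positions $a_i$, with the field present on both sides of each. By Krein's resolvent formula, the trace of the radial resolvent changes by $\partial_z\ln\det\mathcal G(a_i,a_j)$. In the optical metric, the zeta function therefore changes, for each $(\lambda,\ell,m)$, by

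$$
\frac{\sin\pi s}{\pi}\int_0^\infty dz'\,z'^{-s}\,\partial_{z'}\ln\det\mathcal G_{z+z'}(a_i,a_j).
$$

The energy follows by applying $-\partial_s$ at $s=0$ after summing with the weight

$$
\mathcal I[f]=\frac{\alpha}{\pi}\sum_{\nu}\nu\int_0^\infty d\lambda\,f(\lambda^2+\nu^2),\qquad \nu=\tfrac12,\tfrac32,\dots
$$

For one shell, Eq. (11) splits $\ln\mathcal G(a,a)$ into three parts. The part $-\ln2\kappa$ is independent of $a$, and we drop it. The part $cS/2z$ contributes a multiple of $s\,\mathcal I[z^{-1-s}]$, which is proportional to $s\,\zeta_H(2s,\frac12)$. This is $O(s^2)$, since the Hurwitz function satisfies $\zeta_H(0,\frac12)=0$. The remainder is summable, so

$$
\mathcal E_1(a)=\mathcal I\left[\ln 2\kappa\mathcal G(a,a)-\frac{cS(a)}{2z}\right]. \tag{12}
$$

Regularizing in the physical metric gives the same dependence on $a$. The two prescriptions differ by the integrated conformal anomaly, whose boundary terms are odd in the unit normal [16] and cancel between the two faces of a shell. As in Ref. [8], we call this zeta-regularized quantity the Casimir energy. Terms proportional to powers of a cutoff belong to the classical surface action of the shell.

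For two shells at $x=\pm a$, the determinant is $\mathcal G(a,a)^2(1-e^{-J})$, with $J=\int_{-a}^a(m_++m_-)\,dx$. Hence

$$
\mathcal E_C=2\mathcal E_1(a)+\mathcal I\left[\ln(1-e^{-J})\right]. \tag{13}
$$

Define $q=y/(S\eta)$, which is smooth and even in $x$. The force conjugate to $a$ on a single shell, and that on each shell of the pair, are

$$
\mathcal F_1=S\eta\;\mathcal I\left[q-\frac c{2z}\right],\qquad
\mathcal F_C=\mathcal F_1-\mathcal I\left[\frac{m_++m_-}{e^J-1}\right], \tag{14}
$$

with all functions evaluated at $x=a$. Positive values mean an outward force. The interaction term is always inward.

For minimal coupling, Eqs. (6) and (8) make everything explicit:

$$
\mathcal E_1=\alpha\sum_\nu\left[\nu\sqrt{\nu^2+\beta}-\nu\sqrt{\nu^2+\tfrac12}-\frac S8\right],\qquad
e^{-J}=e^{-4\kappa a}\left(\frac{2\kappa+\eta}{2\kappa-\eta}\right)^2, \tag{15}
$$

$$
\mathcal F_1=-\frac{\alpha S\eta}{8}\sum_\nu\left(1-\frac{\nu}{\sqrt{\nu^2+\beta}}\right)<0. \tag{16}
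$$

A single shell is thus drawn to a stable equilibrium at the throat.

For any $\xi<1/6$, Eq. (10) gives $4a\sqrt{V_0}\le J\le4a\kappa$. As $a\to0$, both bounds lead to the same Riemann sum in Eq. (13), and

$$
\mathcal E_C\sim\frac\alpha\pi\int_0^\infty p^2\ln(1-e^{-4ap})\,dp=-\frac{\pi^3\alpha}{2880\,a^3}
\sim-\frac{\pi^3\alpha}{23040}\left(\frac{b_0}{r_s-b_0}\right)^{3/2}. \tag{17}
$$

This is the Dirichlet parallel-plate energy for optical area $4\pi$ and separation $2a$. It replaces the coefficient $+2\alpha/3$ of Ref. [8].

We now determine the sign at all radii for general coupling. Put $\delta=\frac12-4\xi$, so that $4\kappa^2-1=4(z+\delta)$. The limits of $d_\pm/S$ found above give

$$
q(\infty)=\frac{c}{2(z+\delta)}. \tag{18}
$$

By Eq. (11), dominated convergence applies in Eq. (14). The interaction term is $O(e^{-4a/\sqrt3})$, which is $o(S)$. Therefore

$$
\lim_{a\to\infty}\frac{\mathcal F_C}{S}=\lim_{a\to\infty}\frac{\mathcal F_1}{S}
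=\frac{\alpha c}{4}\sum_\nu\left(\frac{\nu}{\sqrt{\nu^2+\delta}}-1\right). \tag{19}
$$

For $1/8<\xi<1/6$ we have $-1/6<\delta<0$, so distant shells are repelled.

For $\xi\le1/8$ we shall prove that

$$
q(x)<\frac{c}{2z}\qquad\text{for all } x\in\mathbb R,\ z\ge\tfrac14. \tag{20}
$$

The diagonal Green function is a product of two solutions of $\psi''=V\psi$, so it obeys $\mathcal G'''=4V\mathcal G'+2V'\mathcal G$. In terms of $y$, this reads

$$
-y''+3yy'-y^3+4Vy=2V'.
$$

Substitute $y=qf$ with $f=S\eta$, and use $f'=S(\frac32S-1)$, $f''=(1-3S)f$ and $V'=cf$. Writing $w=\sqrt{1/6-\xi}$, so that $c=3w^2$ and $4\delta=16w^2-\frac23$, we obtain

$$
-q''-2\frac{f'}{f}q'+3fqq'+q\,\Pi=2c, \tag{21}
$$

$$
\Pi=4z+4\delta(1-S)+\left(4w^2+\tfrac73\right)S+3qS\left(\tfrac32S-1\right)-y^2. \tag{22}
$$

Suppose Eq. (20) fails. Since $\delta\ge0$, Eq. (18) implies that $q$ attains a global maximum $q\ge c/2z$ at a finite point. There Eq. (21) gives

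$$
q\,\Pi\le2c. \tag{23}
$$

This also holds if the point is $x=0$, where $f'q'/f\to q''(0)\le0$. It is enough to show that $\Pi>4z$ at the maximum, since Eq. (23) then contradicts $q\ge c/2z$.

We have $\kappa^2-V_0=c$ and $4V_0-\kappa^2=3z+\frac14>0$. Equation (10) then gives

$$
y^2\le\left(\kappa-\sqrt{V_0}\right)^2=c\,\frac{\kappa-\sqrt{V_0}}{\kappa+\sqrt{V_0}}\le\frac c3=w^2 .
$$

Also $qS(1-\frac32S)\le qS|\eta|=|y|\le w$. Inserting both bounds in Eq. (22),

$$
\Pi-4z\ge\min\left\{15w^2-3w-\tfrac23,\ 3w^2-3w+\tfrac73\right\}.
$$

This is positive if $w>1/3$.

If $w\le1/3$, the first entry is the smaller one. Since $4z\ge1$,

$$
\Pi\ge15w^2-3w+\tfrac13=\tfrac{33}{4}w^2+\tfrac{27}{4}\left(w-\tfrac29\right)^2 ,
$$

and Eq. (23) forces $q\le8/11$. With $y^2=q^2S^2(1-S)$, the last two terms of Eq. (22) then sum to at least $-3qS$, which exceeds $-\frac73S$. Hence $\Pi>4z$ in this case too, and Eq. (20) is proved.

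Combining Eqs. (14), (19) and (20), we obtain our first main result.

> *For $\xi<1/6$, the Casimir force on one Dirichlet shell, or on each shell of a symmetric pair, points toward the throat at every radius $r_s>b_0$ if and only if $\xi\le1/8$.*

## V. Vacuum stress tensor

From here on $\xi=0$ and there are no shells. We use the local zeta prescription, which agrees with Hadamard point splitting up to the ambiguities listed in Sect. II [17]. That comparison involves only the short-distance expansion of the heat kernel. Convergence at large proper time is ensured here by the gap.

Consider the Euclidean metrics

$$
g=r^2\hat g,\qquad \hat g=N(x)^2d\tau^2+L(x)^2dx^2+d\Omega^2,
$$

and let $W$ be the effective action per unit $\tau$. At $N=L=1$,

$$
4\pi r^4\rho=\frac{\delta W}{\delta N},\qquad 4\pi r^4p_r=-\frac{\delta W}{\delta L}. \tag{24}
$$

We have $-\Box=r^{-3}\hat Pr$, where $\hat P=-\hat\Box+U$ and $U=\hat\Box r/r$. The two Green functions differ only by a factor $1/r$ at each point. The stress tensor is therefore that of $\hat W=\frac12\ln\det\hat P$ plus a local term fixed by the conformal anomaly [11].

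We first vary $\hat W$. Define the finite part by

$$
\mathrm{FP}\!\int du\,h(u)=\partial_s\left[\frac1{\Gamma(s)}\int_0^\infty u^sh(u)\,du\right]_{s=0}.
$$

Then $\delta\hat W=\frac12\,\mathrm{FP}\!\int du\,\mathrm{Tr}(\delta\hat P\,e^{-u\hat P})$, with

$$
\delta\hat P=2\,\delta N\,\partial_\tau^2+2\,\delta L\,(\partial_x^2-U)-(\delta N-\delta L)'(\partial_x-\eta).
$$

Integrated over the sphere, the diagonal of $e^{-u\hat P}$ is $(4\pi u)^{-1/2}\sum_\nu2\nu\,e^{-u(\nu^2-1/4)}K(u;x)$. On this diagonal, $\partial_\tau^2$ acts as $-1/2u$, and $\partial_x$ acts as half the total derivative. The operator $\partial_x^2-U$ replaces $K$ by

$$
\partial_uK=-\tfrac34K+\frac{e^{-u}}{\sqrt{4\pi u}}\left(\frac{S-1}{4}-\frac1{2u}\right).
$$

All the integrals reduce to the functions

$$
F_n(M)=-\frac12\frac{d^n}{dM^n}\,\mathrm{FP}\!\int\frac{du}{u^2}\sum_\nu2\nu\,e^{-u(\nu^2+M)} .
$$

Below, $F_n$ without an argument means $F_n(3/4)$, and $\bar F_n=\int_0^1F_n(\frac12+\frac{v^2}4)\,dv$. Equation (9) gives

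$$
4\pi\frac{\delta\hat W}{\delta N}=F_0-\frac S2\bar F_1+X,\qquad
4\pi\frac{\delta\hat W}{\delta L}=F_0-2F_1+\frac S2F_1+\frac{3S}4\bar F_2-X. \tag{25}
$$

Here $\Phi=2F_1-S\bar F_2$ is $4\pi$ times the finite part of the diagonal, and

$$
X=\tfrac14\Phi''-\tfrac12(\eta\Phi)'=-\tfrac12SF_1-\tfrac34\left(S-\tfrac32S^2\right)\bar F_2 .
$$

We next compute the local term. Write $\hat P=-\hat\Box+\hat R/6+\hat Q$, so that $\hat Q=-r^2R/6$. Under a Weyl rescaling in which $Q$ has weight $-2$, the effective action changes by $-(16\pi^2)^{-1}\int\!\sqrt g\,\delta\sigma\,a_2$, where [16]

$$
a_2=\frac{C^2}{120}-\frac{E_4}{360}+\frac{\Box R}{180}+\frac{Q^2}{2}-\frac{\Box Q}{6}.
$$

Here $C^2$ is the squared Weyl tensor and $E_4$ is the Euler density. We integrate along $e^{2\epsilon\sigma}\hat g$ for $0\le\epsilon\le1$.

- The densities $\sqrt g\,C^2$ and $\sqrt g\,Q^2$ are invariant along the path.
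- The two total derivatives integrate to the change in $\int\!\sqrt g\,(RQ/36-R^2/2160)$.
- The Euler density integrates to $\sigma\hat E_4-4\hat G^{\mu\nu}\sigma_{,\mu}\sigma_{,\nu}-4(\hat\nabla\sigma)^2\hat\Box\sigma-2(\hat\nabla\sigma)^4$.

For our product metric, $\hat C^2=\hat R^2/3$ and $\hat E_4=4(\hat R-2)$. On the $(\tau,x)$ plane, $\hat G^{ab}=-\hat g^{ab}$. We drop constant multiples of $\int\!\sqrt g\,R^2$ and $\int\!\sqrt g\,C^2$, which are the renormalization ambiguities. The result is $W-\hat W=-(4\pi)^{-1}\int dx\,NL\,\mathcal L$, with

$$
\mathcal L=\frac{\sigma\hat R^2}{360}+\frac{\sigma\hat Q^2}{2}-\frac{\hat R\hat Q}{36}-\frac{\mathcal B}{180},
$$

$$
\mathcal B=2\sigma(\hat R-2)+2(\hat\nabla\sigma)^2-2(\hat\nabla\sigma)^2\hat\Box\sigma-(\hat\nabla\sigma)^4 .
$$

On the background, $\hat R=2$, $U=1-S/2$ and $\hat Q=2/3-S/2$. The variations are

$$
\delta\hat R=-2\,\delta N'',\qquad \delta\hat Q=\eta(\delta N-\delta L)'-2U\delta L+\tfrac13\delta N''.
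$$

Up to a total derivative, $NL\mathcal B=(4N'\eta+2N\eta^2)/L-(\frac43N'\eta^3+N\eta^4)/L^3$. Using Eq. (2), the four terms of $\int dx\,NL\mathcal L$ have the following functional derivatives.

| Term | $\delta/\delta N$ | $\delta/\delta L$ |
|---|---|---|
| $\sigma\hat R^2/360$ | $(\sigma-S)/90$ | $\sigma/90$ |
| $\sigma\hat Q^2/2$ | $\sigma(\frac29-\frac43S+\frac98S^2)-\frac23+\frac{29}{18}S-\frac{11}{12}S^2$ | $-\sigma(\frac{10}9-\frac{13}6S+\frac98S^2)+\frac23-\frac76S+\frac12S^2$ |
| $-\hat R\hat Q/36$ | $-\frac1{27}+\frac1{36}S+\frac1{24}S^2$ | $\frac2{27}-\frac1{18}S$ |
| $-\mathcal B/180$ | $-(1-3S^2)/180$ | $-(1-4S+3S^2)/180$ |

We insert these and Eq. (25) in Eq. (24), and define

$$
c_1=F_1-\tfrac23\bar F_2,\qquad c_2=\bar F_1-\tfrac12\bar F_2 .
$$

The remaining dependence on $\bar F_2$ and $F_0$ is absorbed into a scale $\mu$ and a constant $C_0$. These two parameters carry the $R^2$ and $C^2$ ambiguities. The lateral pressure follows from conservation, $2p_\perp=\rho-p_r+r^{-3}\partial_r(r^4p_r)$. We obtain our second main result, the ground-state stress tensor at every radius:

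$$
\begin{aligned}
16\pi^2r^4\rho={}&-\left(\tfrac7{30}-\tfrac43S+\tfrac98S^2\right)\ln\mu r+C_0-\left(\tfrac{c_1+c_2}2+\tfrac{293}{180}\right)S+\tfrac{103}{120}S^2,\\[2pt]
16\pi^2r^4p_r={}&-\left(\tfrac{11}{10}-\tfrac{13}6S+\tfrac98S^2\right)\ln\mu r-C_0+2c_1+\tfrac{13}9-\left(c_1+\tfrac65\right)S+\tfrac{29}{60}S^2,\\[2pt]
16\pi^2r^4p_\perp={}&\left(\tfrac{13}{30}-\tfrac32S+\tfrac98S^2\right)\ln\mu r+C_0-c_1-\tfrac{229}{180}+\left(\tfrac{3c_1-c_2}4+\tfrac{529}{360}\right)S-\tfrac{103}{120}S^2 .
\end{aligned} \tag{26}
$$

The constants $c_1$ and $c_2$ are pure numbers. Evaluating the finite parts at $M=0$ with the Hurwitz function and summing the convergent remainders gives

$$
\begin{aligned}
F_2(M)&=-\gamma_E-2\ln2+\sum_\nu\frac{M}{\nu(\nu^2+M)},\\
F_1(M)&=-\zeta_R'(-1)-\frac{\ln2}{12}-(\gamma_E+2\ln2)M+\sum_\nu\nu\left[\frac M{\nu^2}-\ln\left(1+\frac M{\nu^2}\right)\right],
\end{aligned} \tag{27}
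$$

where $\zeta_R$ is the Riemann zeta function and $\gamma_E$ is Euler's constant.

## VI. Null energy in arbitrary states

Adding the first two lines of Eq. (26),

$$
\begin{aligned}
16\pi^2r^4\langle T_{kk}\rangle_0={}&-\tfrac1{12}(3S-2)(9S-8)\ln\mu r+2c_1+\tfrac{13}9\\
&-\left(\tfrac{3c_1+c_2}2+\tfrac{509}{180}\right)S+\tfrac{161}{120}S^2 .
\end{aligned} \tag{28}
$$

As a check, the coefficient of the logarithm equals $-r^4H_{kk}/36$, which is what the term $Q^2/2=R^2/72$ in $a_2$ requires.

At the throat, the logarithm enters $p_r$ with coefficient $-7/120$ and $\rho+p_r$ with coefficient $-1/12$. For fixed $\mu$ and $C_0$ and large $b_0$, the vacuum is therefore under tension and violates the NEC there. It passes the Morris-Thorne sign conditions used in Refs. [4,6]. The obstruction lies away from the throat.

At $r=r_c$, Eq. (28) reduces to

$$
81\pi^2b_0^4\,\langle T_{kk}\rangle_0=\mathcal N\equiv c_1-\frac{c_2}3+\frac7{45}.
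$$

Integration by parts gives $\bar F_1=F_1-\frac12\int_0^1v^2F_2(\frac12+\frac{v^2}4)\,dv$, and so

$$
\mathcal N=\frac23F_1\!\left(\tfrac34\right)-\int_0^1\left(\frac12-\frac{v^2}6\right)F_2\!\left(\frac12+\frac{v^2}4\right)dv+\frac7{45}.
$$

By Eq. (27), $F_2$ is concave. The weight in the integral has total mass $4/9$ and gives $v^2$ the mean value $3/10$. Jensen's inequality therefore bounds the integral above by $\frac49F_2(\frac{23}{40})$.

In each series of Eq. (27), we keep the terms $\nu=\frac12,\frac32$ and bound the rest using

$$
\sum_{\nu\ge5/2}\nu^{-3}=7\zeta_R(3)-8-\tfrac8{27}\in(0.1181,\,0.1182).
$$

The remaining terms of $F_2$ are at most $M/\nu^3$. Those of $F_1(\frac34)$ are at least $0.46M^2/\nu^3$, because $h-\ln(1+h)\ge0.46h^2$ for $0\le h\le0.12$. With $\zeta_R'(-1)=-0.16542\ldots$, and listing terms in the order of Eq. (27),

$$
\begin{aligned}
F_2(\tfrac{23}{40})&<-1.9635+1.3940+0.1357+0.0680<-0.365,\\
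F_1(\tfrac34)&>0.1076-1.4727+0.8068+0.0684+0.0305>-0.46 .
\end{aligned}
$$

Hence $\mathcal N>-\frac23(0.46)+\frac49(0.365)+\frac7{45}=\frac1{90}$. In every renormalization scheme,

$$
\langle T_{kk}\rangle_0\Big|_{r=r_c}>\frac1{7290\,\pi^2b_0^4}. \tag{29}
$$

To reach other states, we use Theorem III.1 of Ref. [12]. It applies to a minimally coupled scalar on any globally hyperbolic spacetime, along a timelike curve with proper time $T$ and a smooth null field $k$. For any Hadamard states $\Psi$ and $0$, and any real $h\in C_0^\infty$,

$$
\int dT\,h^2\left(\langle T_{kk}\rangle_\Psi-\langle T_{kk}\rangle_0\right)\ge-\int_0^\infty\frac{dp}{\pi}\int dT\,dT'\,h(T)h(T')\,e^{-ip(T-T')}\,\mathcal W(T,T'),
$$

where $\mathcal W$ is the two-point function of $k\cdot\nabla\phi$ in the state $0$.

Take a static worldline at $r_c$, with the ground state as reference. Then $\mathcal W=\int d\varrho(\omega)\,e^{-i\omega(T-T')}$, where the measure $\varrho$ is positive and polynomially bounded. By the gap, it is supported on $\omega\ge\omega_0>0$. Choose $h(T)=T_0^{-1/2}h_1(T/T_0)$ with $\int h_1^2=1$. The right-hand side becomes

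$$
-\frac1\pi\int d\varrho(\omega)\int_{\omega T_0}^\infty|\hat h_1(p)|^2\,dp,
$$

which tends to zero as $T_0\to\infty$, because $\hat h_1$ decays faster than any power. Thus every Hadamard state, stationary or not, satisfies

$$
\liminf_{T_0\to\infty}\int dT\,h^2\,\langle T_{kk}\rangle_\Psi\Big|_{r=r_c}>\frac1{7290\,\pi^2b_0^4}. \tag{30}
$$

Finally, consider the semiclassical equation with $n\ge1$ such fields and additional matter,

$$
G_{\mu\nu}+\Lambda g_{\mu\nu}+\beta_1H_{\mu\nu}+\beta_2B_{\mu\nu}=8\pi G_N\left(\sum_{j=1}^n\langle T^{(j)}_{\mu\nu}\rangle+T^{\rm matter}_{\mu\nu}\right),\qquad G_N>0. \tag{31}
$$

By Sect. II, the $kk$ component of the left-hand side vanishes at $r_c$. If the matter obeys the NEC, then $\sum_j\langle T^{(j)}_{kk}\rangle\le0$ there at all times. This contradicts Eq. (30) and gives our third main result.

> *For no choice of $\alpha$, $b_0$, $n$, $\Lambda$, $\beta_1$, $\beta_2$ and Hadamard state does the metric (1) solve Eq. (31) with additional matter obeying the NEC.*

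The argument uses no expansion in curvature or in $G_N$, so it applies to throats of any size.

## VII. Conclusion

We have replaced the near-throat treatment of Ref. [8] by an exact solution. For minimal coupling, the energy levels, the revival time and the Casimir energy are given by Eqs. (7), (13) and (15) at every shell radius. The force is directed toward the throat. Among couplings $\xi<1/6$, this holds at all radii precisely when $\xi\le1/8$.

We have also obtained the full renormalized stress tensor of the minimally coupled field, Eq. (26). For large throats it has the exotic signs required at the throat. At $r=3b_0/2$, however, the geometry requires zero radial null energy, while every Hadamard state supplies a positive amount on long-time average. A test made only at the throat can therefore accept a field that cannot source the wormhole.

We have not determined the sign of the force for $\xi>1/6$. The result of Sect. VI concerns massless, minimally coupled fields without mirrors. Extending it to shells would require the boundary-induced stress and a model of the shell material.
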